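\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Tors}{\operatorname{Tors}}

\begin{document}
\title{Borromean surgeries on arbitrary compact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matveev classified closed oriented $3$-manifolds up to Borromean surgery, and Massuyeau did the same for closed spin $3$-manifolds. We extend the classification to all compact connected $3$-manifolds, orientable or not, with any boundary and any $\mathrm{Pin}^-$ structure.

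As a consequence, we prove the conjecture of Contreras and Habiro that, for spin manifolds with boundary, spin and oriented equivalence differ only by a Rochlin invariant modulo $8$. The homological form of their conjecture needs a correction, which we supply. For non-orientable manifolds an invariant of Arf type appears: for instance, the closed ones with $H_1=\Z$ fall into exactly two classes.
\end{abstract}
\maketitle

\section*{Introduction}

A Borromean surgery takes a genus $3$ handlebody out of a $3$-manifold and puts it back in a way that homology cannot see. The move is due to Matveev \cite{Mt}. The finite type theory of Goussarov and Habiro \cite{Go,Ha} is built on it, and to classify manifolds up to this move is to list the invariants of degree $0$. For closed oriented manifolds, Matveev found that $H_1$ and the linking form suffice. Massuyeau \cite[Theorem 1]{M1} gave two criteria for closed connected spin manifolds to be related by such surgeries. The first is that some isomorphism of $H_1$ should match their linking quadratic forms. The second is that they should be related as oriented manifolds and have the same Rochlin invariant modulo $8$.

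It was later shown that every admissible isomorphism of $H_1$ is induced by surgeries (\cite[Theorem 3.1]{M2}, \cite{Mo}). Complex spin structures were treated in \cite{DM}, and the next degree in \cite{M2}. All of this concerns closed oriented manifolds. With boundary, the case of homology handlebodies is known \cite{Hb,AL}. Contreras and Habiro \cite{CH} conjectured that Massuyeau's second criterion holds for any boundary, and proved it when $H_1$ has no $2$-torsion. We know of no classification of non-orientable manifolds. Hence we ask: \emph{what becomes of Massuyeau's theorem when the manifolds need be neither closed nor orientable?}

Every $3$-manifold has a $\mathrm{Pin}^-$ structure, which we call a \emph{pin structure}; on an oriented manifold this is just a spin structure. Let $(M,\sigma)$ and $(M',\sigma')$ be compact connected pin $3$-manifolds with the same boundary $\Sigma$, possibly empty or disconnected. They are either both non-orientable, or both oriented with the same induced orientation of $\Sigma$. Put
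\[
H=H_1(M),\qquad w=w_1(M):H\to\Z_2,\qquad D=(-M)\cup_\Sigma M'.
\]
A \emph{glueing datum} for an isomorphism $\psi:H\to H_1(M')$ is a pair $(\tau,f)$. Here $\tau$ is a pin structure of $D$ which restricts to $-\sigma$ and $\sigma'$, and $f:H_1(D)\to H$ is a homomorphism which restricts to the identity on $H_1(M)$, to $\psi^{-1}$ on $H_1(M')$, and satisfies $w\circ f=w_1(D)$. If $\Sigma$ is empty or connected, there is at most one such pair.

We attach \emph{characteristic numbers} to $(D,\tau,f)$, defined in \S\ref{sec:numbers}:
\begin{itemize}
\item if $w=0$, the values $\Phi$ of the linking quadratic form of $D$ on the characters of $H$;
\item if $w\neq0$ lifts to $\Z_4$, a Bockstein map $\beta$ and the Arf invariants $\alpha$ of a surface dual to $w_1(D)$;
\item if $w$ does not lift to $\Z_4$, the map $\beta$ and a $\Z_4$-valued function $q$ read on the same surface.
\end{itemize}

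\begin{theorem}
\label{th:main}
For $(M,\sigma)$, $(M',\sigma')$ and $\psi$ as above, the following assertions are equivalent:
\begin{enumerate}
\item $\psi$ is induced by a sequence of pin Borromean surgeries and diffeomorphisms relative to $\Sigma$ leading from $(M,\sigma)$ to $(M',\sigma')$,
\item $\psi$ has a glueing datum whose characteristic numbers vanish,
\item $\psi$ has a glueing datum for which $(D,\tau,f)$ is bordant over $(H,w)$ to a disjoint union of $3$-tori.
\end{enumerate}
\end{theorem}

For closed oriented manifolds, assertion 2 says that $\psi$ preserves the quadratic forms, which is Massuyeau's first criterion. His second criterion extends as conjectured in \cite[Conjecture 3.5]{CH}:

\begin{theorem}
\label{th:CH}
Let $(M,\sigma)$ and $(M',\sigma')$ be compact connected spin $3$-manifolds with the same spin boundary. The following assertions are equivalent:
\begin{enumerate}
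\item they are related by spin Borromean surgeries,
\item $M$ and $M'$ are related by Borromean surgeries, and the Rochlin invariant of $D$, with a spin structure extending $-\sigma$ and $\sigma'$, is zero modulo $8$.
\end{enumerate}
\end{theorem}

The conjecture has a second form \cite[Conjecture 3.4]{CH}, based on a homological criterion for oriented equivalence which is quoted there from unpublished work. As stated in \cite{CH}, that criterion is not sufficient and the second form fails (Example \ref{ex:counter}). Corollary \ref{cor:oriented} gives a criterion which repairs both.

In \S\ref{sec:move} we set up the move for pin manifolds. The characteristic numbers are defined in \S\ref{sec:numbers}, and \S\ref{sec:bordism} shows that they detect bordism modulo tori. In \S\ref{sec:handlebody} we treat surgery on null-homologous links in a handlebody, where the main difficulty of the non-orientable case lies. Theorem \ref{th:main} is proved in \S\ref{sec:proof}; the passage from a bordism over $H$ to a null-homologous link follows Cochran, Gerges and Orr \cite{CGO}. The last section contains Theorem \ref{th:CH} and the other applications.

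\section{Pin Borromean surgeries}
\label{sec:move}

Manifolds are smooth, and coefficients are integral unless specified. A \emph{handlebody} is a $3$-dimensional regular neighbourhood of a connected graph; it may be non-orientable.

\subsection{Review of pin structures}

We refer to \cite{KT}. Let $\delta=\delta_X$ be the determinant line bundle of a manifold $X$. A pin structure is a spin structure on $TX\oplus\delta$, up to isomorphism. Pin structures exist in dimension $3$, form an affine space over $H^1(X;\Z_2)$, and restrict to the boundary. If a pin structure of $X\times[0,1]$ induces $\sigma$ on $X\times1$, we write $-\sigma$ for the one induced on $X\times0$.

A framed knot has trivial normal bundle, so it preserves the orientation. We call it \emph{even} if the pin structure extends over a $2$-handle attached along it. The parity switches when the framing changes by one, or when the pin structure changes by a class which is non-zero on the knot. The result of surgery on a framed link $L\subset M$ is denoted by $M_L$. Adding to $L$ any framed knot together with a $0$-framed meridian of it does not change $M_L$.

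\subsection{The move and its trace}
\label{subsec:trace}

By \cite[\S1]{M1}, the $3$-torus is the union $\T^3=(-B_1)\cup B_2$ of two orientable handlebodies of genus $3$, both inclusions inducing isomorphisms on $H_1$, and a Borromean surgery replaces a copy of $B_1$ in the interior of $M$ by $B_2$. This makes sense for any $M$. The \emph{trace} of the surgery is
\[
W=(M\times[0,1])\cup_{B_1}(\T^3\times[0,1]),
\]
glued along the copies of $B_1$ in $M\times1$ and $\T^3\times0$. It is a cobordism, relative to the boundary, from $M$ to the union of the new manifold $M'$ and a $3$-torus. The inclusions of $M$ and $M'$ in $W$ are isomorphisms on $H_1$, and a pin structure of $M$ extends uniquely to $W$. Thus the surgery induces an isomorphism $H_1(M)\to H_1(M')$ and transports pin structures.

We call \emph{$Y$-equivalence} the relation generated by Borromean surgeries and by diffeomorphisms relative to the boundary, orientation-preserving in the oriented case.

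\begin{lemma}
\label{lem:local}
Let $M'$ result from $M$ by replacing a handlebody $U\subset\operatorname{int}M$ with a $Y$-equivalent manifold. The induced isomorphism $H_1(M)\to H_1(M')$ is the only one which is the identity on loops of $M\setminus U$. The transported pin structure is the only one which agrees with the original on $M\setminus U$.
\end{lemma}

\begin{proof}
The group $H_1(M\setminus U)$ maps onto $H_1(M)$, hence onto $H_1(M')$. Dually, $H^1(M';\Z_2)$ injects into $H^1(M\setminus U;\Z_2)$.
\end{proof}

\subsection{Modifications inside an orientable handlebody}

A \emph{homology handlebody} is a compact oriented $3$-manifold $E$ with the homology of a handlebody. Its \emph{Lagrangian} is the kernel of $H_1(\partial E)\to H_1(E)$.

\begin{proposition}[{\cite{Hb}, \cite[Lemma 4.11]{AL}}]
\label{prop:AL}
Two homology handlebodies with the same boundary and the same Lagrangian are $Y$-equivalent.
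\end{proposition}

We use it through the following variant of a theorem of Matveev and Murakami--Nakanishi \cite{Mt,MN}.

\begin{lemma}
\label{lem:tangle}
Let $L$ be a framed link in $M$, and let $V\subset\operatorname{int}M$ be an orientable handlebody meeting $L$ in arcs $T_1,\dots,T_k$. Let $L'$ be obtained by replacing these with arcs $T'_1,\dots,T'_k$ in $V$. Suppose that $T_i$ and $T'_i$ are joined, relative to their ends, by oriented singular surfaces $S_i$ in $V\times[0,1]$ with $S_i\cdot S_j=0$ for $i\ne j$. Frame $T'_i$ so that $S_i\cdot S_i=0$. Then $M_L$ and $M_{L'}$ are $Y$-equivalent.
\end{lemma}

\begin{proof}
Embed $V$ in $\Sp^3$. The exteriors $E$ and $E'$ of the two tangles have connected boundaries, identified by the framings. By Alexander duality they are homology handlebodies, and a cycle of $\partial E$ lies in the Lagrangian exactly when it has linking number zero with all cycles of $\Sp^3\setminus E$. Up to homology, cycles of either kind consist of parallel copies of the $T_i$ and of chains outside $\operatorname{int}V$. When the $T_i$ are replaced by the $T_i'$, their linking numbers change by combinations of the numbers $S_i\cdot S_j=0$. So Proposition \ref{prop:AL} applies to $E$ and $E'$.
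\end{proof}

\section{The characteristic numbers}
\label{sec:numbers}

Fix a finitely generated Abelian group $H$ and a homomorphism $w:H\to\Z_2$. Note that $w$ lifts to $\Z_4$ if and only if $w^2=0$ in $H^2(H;\Z_2)$.

\begin{definition}
A \emph{manifold over $(H,w)$} is a compact pin manifold $(X,\sigma)$, oriented if $w=0$, with a homomorphism $f:H_1(X)\to H$ such that $w\circ f=w_1(X)$. Bordisms over $(H,w)$ carry the same structure.
\end{definition}

Cohomology classes of $H$ are pulled back to $X$ without change of notation, and reductions modulo $2$ are left implicit. For $\chi:H\to\Q/\Z$, let $b(\chi)\in H^2(H)$ be its Bockstein. In this section $X$ is closed and of dimension $3$.

\subsection{The oriented case}

Let $w=0$. On $\Tors H_1(X)$ we have the linking form $\lambda$ and the quadratic form $\phi_\sigma$, which is even and has $\lambda$ as its polarization. We recall three properties (\cite{LL,MS,Tu}; see \cite[\S4]{M1}). First, for $y\in H^1(X;\Z_2)$,
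\begin{equation}
\label{eq:phi}
\phi_{\sigma+y}(u)=\phi_\sigma(u)+y(u)/2 .
\end{equation}
Second, $\phi_\sigma(u)=-c^2/2$ if $X$ bounds a spin manifold $W$ and $c\in H^2(W)$ restricts to the Poincar\'e dual of $u$. Third, if $R$ denotes the Rochlin invariant,
\begin{equation}
\label{eq:gauss}
\sum_u e^{2i\pi\phi_\sigma(u)}=|\Tors H_1(X)|^{1/2}\,e^{-2i\pi R(X,\sigma)/8}.
\end{equation}

For $\chi:H\to\Q/\Z$, let $u_\chi$ be the torsion class such that $\lambda(u_\chi,-)=\chi\circ f$ on $\Tors H_1(X)$. Up to sign, it is Poincar\'e dual to $b(\chi)$. We set
\[
\Phi(\chi)=\phi_\sigma(u_\chi)\in\Q/\Z .
\]

\subsection{The non-orientable case}

Let $w\neq0$. For $x:H\to\Z_2$, take the Poincar\'e dual of $x$ in $H_2(X;\Z_2)$, then its Bockstein in $H_1(X)$, and call $\beta(x)\in H$ the image of the latter under $f$. Then $2\beta(x)=0$, and
\begin{equation}
\label{eq:beta}
\chi(\beta(x))=\tfrac12\langle x\, b(\chi),[X]\rangle\quad\text{for all }\chi:H\to\Q/\Z .
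\end{equation}

Let $F$ be the zero set of a generic section of $\delta$. Its normal bundle is identified with $\delta|_F$, so $\sigma$ restricts to a spin structure on $TF\oplus\delta\oplus\delta$. As $\delta\oplus\delta=\delta\otimes\mathbf{C}$ is oriented, so is $F$. In particular $w|_F$ lifts to some $\eta\in H^1(F;\Z_4)$. The flat complex line bundle with holonomy $i^\eta$ is a square root of $\delta\otimes\mathbf{C}$, that is, a spin structure on $\delta\oplus\delta$. We thus get a spin structure $\sigma_\eta$ on $F$, and
\[
\sigma_{\eta+2y}=\sigma_\eta+y\qquad(y\in H^1(F;\Z_2)).
\]
Put $Q_\eta(y)=\operatorname{Arf}(\sigma_\eta+y)-\operatorname{Arf}(\sigma_\eta)\in\Z_2$. This is Johnson's quadratic form \cite{Jo}, whose polarization is the cup product. For a lift $\tilde w:H\to\Z_4$ of $w$, and for any $x:H\to\Z_4$, we set
\[
\alpha(\tilde w)=\operatorname{Arf}(\sigma_{\tilde w|_F})\in\Z_2,\qquad
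q(x)=2Q_\eta(x|_F)+\langle\eta\, x,[F]\rangle\in\Z_4 .
\]
Replacing $\eta$ by $\eta+2y$ adds $2\langle y\,x,[F]\rangle$ to both terms of $q(x)$, so the choice of $\eta$ does not matter. The number $\alpha(\tilde w)$ is the Kirby--Taylor invariant \cite{KT} of the $\mathrm{Pin}^+$ structure determined by $\sigma$ and $\tilde w$.

\begin{definition}
The \emph{characteristic numbers} of $X$ are $\Phi$ if $w=0$, the pair $(\beta,\alpha)$ if $w\ne0$ and $w^2=0$, and the pair $(\beta,q)$ if $w^2\neq0$.
\end{definition}

\subsection{Properties}

\begin{lemma}
\label{lem:invariance}
The characteristic numbers do not depend on the section of $\delta$. They add under disjoint union, and they vanish on $3$-tori and on boundaries over $(H,w)$.
\end{lemma}

\begin{proof}
Additivity is clear. Suppose $X=\partial W$. Then $c=b(\chi)\in H^2(W)$ is torsion, so $\Phi(\chi)=-c^2/2=0$. The dual of $x$ dies in $H_2(W;\Z_2)$, so $\beta(x)=0$.

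Extend the section generically to $W$. Its zero set $Z$ is an oriented $3$-manifold bounded by $F$, with a spin structure on $TZ\oplus\delta\oplus\delta$. A lift $\tilde w$ is defined on $Z$, so $\sigma_{\tilde w|_F}$ bounds and $\alpha(\tilde w)=0$. Since $w_2(Z)=0$, we have $w^2=w_2(\delta\oplus\delta)=0$ on $Z$. Hence we can take for $\eta$ the restriction of a class of $Z$. Then $\sigma_\eta$ and $\sigma_\eta+x$ both bound, and $\langle\eta\,x,[F]\rangle=0$, so $q(x)=0$.

Applied to $X\times[0,1]$ with arbitrary sections at the two ends, this gives the independence of the section. Finally, $H_1(\T^3)$ has no torsion, and on $\T^3$ we can take $F$ empty.
\end{proof}

The next lemma is immediate from (\ref{eq:phi}) and the definitions.

\begin{lemma}
\label{lem:variation}
When $\sigma$ is replaced by $\sigma+y$, the numbers
\[
\Phi(\chi),\qquad q(x),\qquad \alpha(\tilde w+2x)-\alpha(\tilde w)
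\]
increase respectively by $\frac12\langle y\,b(\chi),[X]\rangle$, $2\langle y\,w\,x,[X]\rangle$ and $\langle y\,w\,x,[X]\rangle$. In the third number, $x$ is any homomorphism $H\to\Z_2$.
\end{lemma}

\begin{example}
\label{ex:sol}
Let $X_0$ be the torus bundle over the circle with monodromy $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. It is non-orientable and $H_1(X_0)=\Z$. Give it any pin structure, and map the generator to any $h\in H$ with $w(h)=1$. We can take a fibre for $F$. Its quadratic form is invariant under the monodromy, which permutes the three non-zero classes modulo $2$ cyclically. So the form is $1$ on each of them, the fibre has Arf invariant $1$, and $\alpha(\tilde w)=1$ for every lift $\tilde w$.
\end{example}

\section{Bordism modulo $3$-tori}
\label{sec:bordism}

\begin{proposition}
\label{prop:bordism}
A closed $3$-manifold over $(H,w)$ whose characteristic numbers vanish is bordant over $(H,w)$ to a disjoint union of $3$-tori.
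\end{proposition}

\subsection{Preliminaries}

Let $\ell$ be the line bundle on $K(H,1)$ with $w_1(\ell)=w$. Let $\Omega$ be the bordism group of closed $3$-manifolds $X$ with a map $g:X\to K(H,1)$ and a spin structure on $TX\oplus g^*\ell$. Such a structure identifies $\delta_X$ with $g^*\ell$ and makes $X$ a manifold over $(H,w)$, and every manifold over $(H,w)$ arises in this way. Let $\Theta\subset\Omega$ be the subgroup generated by $3$-tori. By Lemma \ref{lem:invariance}, the characteristic numbers are homomorphisms on $\Omega/\Theta$. We must show that their common kernel is zero.

The group $\Omega$ is a reduced spin bordism group of the Thom space of $\ell$. The Atiyah--Hirzebruch spectral sequence gives a filtration $\Omega^{(1)}\subset\Omega^{(2)}\subset\Omega$, whose successive quotients come from
\[
E^2_{1,2}=H_1(H;\Z_2),\qquad E^2_{2,1}=H_2(H;\Z_2),\qquad E^2_{3,0}=H_3(H;\Z^w).
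\]
Here $\Z^w$ denotes the integers twisted by $w$. The differential $d_2:E^2_{3,1}\to E^2_{1,2}$ is dual to $Sq^2$ on the Thom space, and $d_2:E^2_{4,0}\to E^2_{2,1}$ is reduction modulo $2$ followed by the dual of $Sq^2$ \cite{Te}. The Thom class $\theta$ has degree one and satisfies $\theta^2=\theta w$.

We also need the following consequences of the K\"unneth formula. The classes $b(\chi)$ generate a polynomial subalgebra $\mathcal B$ of $H^*(H;\Z_2)$. It contains $x^2$ for every $x$ of degree one. The ring $H^*(H;\Z_2)$ is a free $\mathcal B$-module, and its quotient by the ideal generated by the $b(\chi)$ is the exterior algebra on $H^1(H;\Z_2)$. The annihilator of this ideal in $H_k(H;\Z_2)$ is $\bigwedge^k(H/2H)$, the span of the classes of $k$-tori. We denote by $H_0$ the kernel of $w$ on $H/2H$.

\subsection{Proof of Proposition \ref{prop:bordism}}

Let $X$ have vanishing characteristic numbers, and let $\xi\in\Omega$ be its class.

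\subsubsection*{Step 1: $\xi\in\Omega^{(2)}+\Theta$}
Suppose $w=0$, and write $H=\bigoplus_iC_i$ with $C_i$ cyclic. Then
\[
H_3(H)=\bigoplus_iH_3(C_i)\oplus\bigoplus_{i<j}\operatorname{Tor}(C_i,C_j)\oplus\bigoplus_{i<j<k}C_i\otimes C_j\otimes C_k ,
\]
and the last sum is generated by tori. For finite $C_i$, let $\chi_i$ be a character which is faithful on $C_i$ and zero on the other factors. The class $\chi_i\,b(\chi_i)$ is injective on $H_3(C_i)$, the class $\chi_i\,b(\chi_j)$ is injective on $\operatorname{Tor}(C_i,C_j)$, and each vanishes on all other summands (compare \cite{CGO}). Their values on $g_*[X]$ are, up to sign, values of the polarization of $\Phi$, hence zero. So $g_*[X]$ is a sum of classes of tori.

Suppose $w\ne0$. By (\ref{eq:beta}), the class of $X$ in $H_3(H;\Z_2)$ lies in $\bigwedge^3(H/2H)$. For $x,y$ of degree one, Wu's formula gives
\[
\langle wxy,[X]\rangle=\langle x^2y+xy^2,[X]\rangle=0 .
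\]
So the class lies in $\bigwedge^3H_0$, and we can make it zero by adding $3$-tori over $(H,w)$. An element of $H$ outside $\ker w$ acts on $H_3(H;\Z^w)$ both trivially and by $-1$. This group is therefore killed by $2$, and it injects into $H_3(H;\Z_2)$. Step 1 follows.

\subsubsection*{Step 2: the subgroup $\Omega^{(1)}$}
A class $h\in E^2_{1,2}$ is represented by a torus bundle over a loop of class $h$ whose fibre has Arf invariant $1$. We can use $\T^3$ if $w(h)=0$, and the manifold $X_0$ of Example \ref{ex:sol} otherwise. So $\Omega^{(1)}\subset\Theta$ if $w=0$. If $w\neq0$, the group $(\Omega^{(1)}+\Theta)/\Theta$ has order at most two and is generated by $X_0$.

If $w^2\neq0$, then $w^3\neq0$ by freeness over $\mathcal B$. Since $Sq^2(\theta w)=\theta w^3$, the image of $d_2$ is not contained in $H_0$, and again $\Omega^{(1)}\subset\Theta$. If $w\ne0$ and $w^2=0$, then $\alpha$ is a constant function on each element of $\Omega^{(1)}+\Theta$, and this constant is zero only on $\Theta$. In every case, it remains to prove that $\xi\in\Omega^{(1)}+\Theta$.

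\subsubsection*{Step 3: the middle term}
Represent $s\in H_2(H;\Z_2)$ by a closed surface $S\to K(H,1)$. Let $\nu$ be the line bundle on $S$ with $w_1(\nu)=w_1(S)+w$. Its total space is a $3$-manifold, so it has a pin structure, and so does the disc bundle of $\nu\oplus\R$. Let $X_S$ be the boundary of this disc bundle, with the boundary structure changed by the class $y$ dual to the section $(0,1)$. The circle fibres are then non-bounding, so $X_S$ lies in $\Omega^{(2)}$ and represents $s\in E^2_{2,1}$. By Lemmas \ref{lem:invariance} and \ref{lem:variation}, it satisfies
\begin{equation}
\label{eq:XS}
\Phi(\chi)=\tfrac12\langle b(\chi),s\rangle,\qquad q(x)=2\langle wx,s\rangle,\qquad
\alpha(\tilde w+2x)-\alpha(\tilde w)=\langle wx,s\rangle .
\end{equation}
If $s\in\bigwedge^2H_0$, we can take a union of $3$-tori for $X_S$.

By Step 1, $\xi$ is congruent to some $X_S$ modulo $\Omega^{(1)}+\Theta$. By Step 2, the three expressions in (\ref{eq:XS}) vanish on $\Omega^{(1)}+\Theta$ in the cases $w=0$, $w^2\neq0$ and $w\ne0=w^2$ respectively. So the relevant one vanishes for $X_S$. It suffices to deduce that
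\begin{equation}
\label{eq:goal}
s\in\textstyle\bigwedge^2H_0+\operatorname{Im}d_2 .
\end{equation}
If $w=0$, then $s$ annihilates all $b(\chi)$, which is enough.

Let $w\ne0$, and let $u\in H^2(H;\Z_2)$ annihilate the right-hand side of (\ref{eq:goal}). As it annihilates $\bigwedge^2H_0$, we have $u=b+wx$ with $b\in\mathcal B$. As it annihilates $\operatorname{Im}d_2$, the class $Sq^2(\theta u)$ vanishes on integral homology classes of the Thom space, and in particular on Bocksteins. Therefore
\[
0=Sq^1Sq^2(\theta u)=Sq^3(\theta u)=(\theta u)^2=\theta\, w\,u^2 .
\]
Now $u^2=b^2+w^2x^2$ belongs to $\mathcal B$, so freeness gives $b^2=w^2x^2$. Here $b$, $w^2$ and $x^2$ are linear forms in the polynomial ring $\mathcal B$.

If $w^2=0$, then $b=0$, and $\langle u,s\rangle=0$ by the formula for $\alpha$. If $w^2\ne0$, unique factorization gives either $b=x^2=0$ or $b=x^2=w^2$. Thus $u=wx'$, where $x'$ is $x$ or $x+w$, and $x'^2=0$. Such an $x'$ lifts to $\Z_4$, and $\langle u,s\rangle=0$ by the formula for $q$. This proves (\ref{eq:goal}) and the proposition.\qed

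\section{Surgery inside a handlebody}
\label{sec:handlebody}

Let $L=L_1\cup\dots\cup L_n$ be a framed link in a handlebody $U$, with parallels $l_i$ and meridians $m_i$. The $m_i$ form a basis of the kernel of $H_1(U\setminus L)\to H_1(U)$. So, if every $L_i$ is null-homologous in $U$, there is a unique integer matrix $A$ with
\[
l_i=\sum_jA_{ij}\,m_j\quad\text{in }H_1(U\setminus L).
\]
It need not be symmetric when $U$ is non-orientable.

\begin{proposition}
\label{prop:handlebody}
Let $U$ be a handlebody with a pin structure, and let $L\subset U$ be a framed link whose components are even and null-homologous. If $\det A=\pm1$, then $U_L$ is $Y$-equivalent to $U$.
\end{proposition}

If $U$ is orientable, then $U_L$ is a homology handlebody with the same Lagrangian, and Proposition \ref{prop:AL} applies. In the rest of this section $U$ is non-orientable.

\subsection{Links in the orientation cover}

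Embed $U$ in $\RP^2\times\R=(\R^3\setminus0)/\pm1$. Its orientation cover $\tilde U$ then lies in $\R^3$, with deck transformation $t=-\mathrm{id}$. Put $\Lambda=\Z[t]/(t^2-1)$.

Let $L\subset U$ be any framed link, and let $P$ be the first homology group of its preimage in $\tilde U$. It is a free $\Lambda$-module, with a basis given by oriented lifts $\tilde L_i$. Linking numbers and framings in $\R^3$ define a symmetric form $x\cdot y\in\Z$ on $P$. Since $t$ reverses the orientation,
\begin{equation}
\label{eq:anti}
tx\cdot ty=-x\cdot y,\qquad\text{hence}\qquad x\cdot tx=0\quad\text{and}\quad(1-t)x\cdot(1-t)y=0 .
\end{equation}
Let $h:P\to H_1(\tilde U)$ be induced by inclusion, and put $\Pi=\ker h$. Then $\Pi=H_2(\tilde W)$, where $\tilde W$ is $\tilde U\times[0,1]$ with $2$-handles attached along the preimage of $L$, and the form on $\Pi$ is the intersection form.

We use the self-intersection invariant of Wall \cite[Chapter 5]{Wa} and Browder--Livesay \cite{BL}. Represent $x\in\Pi$ by a generic map $j$ of a closed oriented surface to $\tilde W$. Let $\mu(x)\in\Z_2$ count the unordered pairs $\{p,p'\}$ with $j(p)=tj(p')$. As $t$ has no fixed point, these pairs form a compact $1$-manifold along a generic bordism, so $\mu(x)$ is well defined. It is unchanged when components are added to $L$. Clearly $\mu(-x)=\mu(tx)=\mu(x)$, and
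\begin{equation}
\label{eq:mu}
\mu(x+y)=\mu(x)+\mu(y)+x\cdot ty,\qquad\text{so that}\qquad\mu(x\pm tx)=x\cdot x \pmod 2 .
\end{equation}

\subsection{A cancellation lemma}

The next lemma says that a link which looks algebraically like a family of knots with their meridians can be cancelled. Arguments of this kind, for oriented manifolds, appear in \cite{GL}.

\begin{lemma}
\label{lem:cancel}
Suppose that $P$ has a $\Lambda$-basis $u_1,\dots,u_k,v_1,\dots,v_k$ such that, for all $i$ and $j$,
\[
u_i\in\Pi,\qquad \mu(u_i)=0,\qquad u_i\cdot u_j=u_i\cdot tu_j=u_i\cdot tv_j=0,\qquad u_i\cdot v_j=\delta_{ij}.
\]
Then $U_L$ is $Y$-equivalent to $U$.
\end{lemma}

\begin{proof}
A handle slide adds $\pm\tilde L_j$ or $\pm t\tilde L_j$ to $\tilde L_i$, as we wish. Changes of lift and of orientation multiply $\tilde L_i$ by $\pm1$ or $\pm t$. The Whitehead group of $\Z_2$ is trivial \cite{Hi}. So, after adding split $0$-framed Hopf links and enlarging the basis accordingly, we may assume that $L=K\cup C$ with $u_i=\tilde K_i$ and $v_i=\tilde C_i$.

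We now modify $L$ by Lemma \ref{lem:tangle} several times. An orientable handlebody in $U$ lifts to two disjoint copies in $\R^3$, so each modification preserves all linking numbers and framings of the lifted link.

Since $u_i\in\Pi$, the loop $K_i$ is a product of commutators of orientation-preserving loops. Any such commutator is the boundary of an embedded two-sided punctured torus which meets $L$ only in a short arc of $K_i$ on its boundary. We replace this arc by the rest of the boundary. Lemma \ref{lem:tangle} applies in a neighbourhood of the torus. The number $\mu(u_i)$ does not change, because the lifted torus misses its own translate and $t\tilde K_i$. In this way we make every $K_i$ null-homotopic.

There is now a homotopy of $L$, fixed on $C$, which takes each $\tilde K_i$ to a positive meridian of $\tilde C_i$. Call $L^0$ the final link. Up to isotopy, $L$ is obtained from $L^0$ by inserting clasps along disjoint arcs, one for each crossing change of the homotopy. A clasp of $K_i$ with itself is \emph{twisted} if its lifts join $\tilde K_i$ to $t\tilde K_i$. The number of twisted clasps on $K_i$ is congruent to $\mu(u_i)$, hence even. The clasps between any two given lifts of distinct components have total sign zero, since $L$ and $L^0$ have the same linking numbers. We remove the clasps as follows, treating the remaining ones as part of the link.

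(a) The arc of an untwisted self-clasp, together with a subarc of $K_i$, is an orientation-preserving circle. Lemma \ref{lem:tangle} removes the clasp in a neighbourhood of this circle, which meets the link in one arc.

(b) Take two clasps of opposite signs between the same lifts of two distinct components. Their arcs and two subarcs of the link form a circle which lifts to $\tilde U$. Its neighbourhood is a solid torus meeting the link in two arcs, and Lemma \ref{lem:tangle} removes both clasps.

(c) Take two twisted clasps of $K_i$. The two lifts of each one have opposite signs, so we can choose a positive lift of the first and a negative lift of the second. Let $p_1,p_2\in K_i$ be the projections of their ends on $\tilde K_i$, and let $p'_1,p'_2$ be the other two ends. If the pairs $\{p_1,p_2\}$ and $\{p'_1,p'_2\}$ bound disjoint subarcs of $K_i$, we proceed as in (b). Otherwise the pairs alternate, and it is enough first to slide $p_1$ past its neighbour $p'_2$. This takes place in a ball, namely a neighbourhood of the two clasp arcs and of the subarc from $p_1$ to $p'_2$. It does not change the linking numbers of the three strands in that ball, so Lemma \ref{lem:tangle} allows it.

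We arrive at $L^0$, in which the meridians have framing $u_i\cdot u_i=0$. Surgery on this link gives back $U$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:handlebody}}

\subsubsection*{A hyperbolic basis}
Applying the transfer to the definition of $A$ gives $A_{ij}=(1+t)\tilde L_i\cdot\tilde L_j$. By (\ref{eq:anti}),
\begin{equation}
\label{eq:A}
A_{ij}+A_{ji}=2\,\tilde L_i\cdot\tilde L_j,\qquad A_{ij}-A_{ji}=2\,t\tilde L_i\cdot\tilde L_j .
\end{equation}
Being null-homologous, $L_i$ is even for every pin structure of $U$, and in particular for one coming from $\RP^2\times\R$. That one lifts to the spin structure of $\R^3$, so $A_{ii}=\tilde L_i\cdot\tilde L_i$ is even. Thus $A$ is alternating and nondegenerate modulo $2$.

Choose $G_+\in GL_n(\Z)$ with $G_+A\,G_+^{T}\equiv J$ modulo $2$, where $J=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Define $G_-\in GL_n(\Z)$ by $G_+A\,G_-^{T}=J$. Then $G_-\equiv G_+$ modulo $2$. Evaluation at $t=\pm1$ identifies $\Lambda$ with the ring of pairs of integers of the same parity, so $G_\pm$ are the two values of one matrix in $GL_n(\Lambda)$. This change of basis turns $A$ into $J$. By (\ref{eq:A}), the new basis $(x_i,y_i)$ satisfies
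\[
x_i\cdot y_j=\delta_{ij},\qquad x_i\cdot x_j=y_i\cdot y_j=0,
\]
and every basis vector is orthogonal to the translates of all basis vectors.

\subsubsection*{Enlarging the link}
Since $H_2(\Z_2)=0$, the kernel of $H_1(\tilde U)\to H_1(U)$ is $(1-t)H_1(\tilde U)$, and it contains $h(P)$. We claim that
\begin{equation}
\label{eq:sym}
(1+t)x\in\Pi\quad\text{and}\quad\mu((1+t)x)=0\qquad\text{for all }x\in P .
\end{equation}
Indeed, add for a moment a component $d$ with $h(x)=(1-t)h(d)$, and put $z=x-(1-t)d$. Then $z\in\Pi$ and $(1+t)x=(1+t)z$. By (\ref{eq:mu}) and (\ref{eq:anti}), $\mu((1+t)x)\equiv z\cdot z\equiv x\cdot x\equiv0$.

Now add to $L$ knots with lifts $c_i$ such that $h(y_i)=(1-t)h(c_i)$. By crossing changes and a choice of framings, we make each $c_i$ orthogonal to the old module $P$ and to all $c_j$ and $tc_j$. Add their $0$-framed meridians $c_i^*$, with $c_i\cdot c_i^*=1$. Add also a Hopf link in a small ball, with lifts $e,e^*$ such that
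\[
e\cdot e=e\cdot e^*=1,\qquad e^*\cdot e^*=0 .
\]
None of this changes $U_L$. The classes $c_i^*$, $e$ and $e^*$ lie in $\Pi$, and $\mu$ vanishes on each of them.

Let $\epsilon_i\in\{0,1\}$ be the value of $\mu$ on $y_i-(1-t)c_i\in\Pi$. The following is a basis of the enlarged module:
\[
\begin{array}{ll}
u_i=y_i-(1-t)(c_i+\epsilon_ie), & v_i=x_i,\\[2pt]
u'_i=c_i^*+(1+t)x_i, & v'_i=c_i,\\[2pt]
u''=e^*+(1+t)\sum_i\epsilon_ix_i,\qquad & v''=e-e^* .
\end{array}
\]
The vectors on the left lie in $\Pi$. By (\ref{eq:mu}) we have $\mu(u_i)=\epsilon_i+\epsilon_i\,e\cdot e=0$, and (\ref{eq:sym}) gives $\mu(u'_i)=\mu(u'')=0$. The products in which non-zero terms must cancel are
\[
u_i\cdot u'_i=u_i\cdot tu'_i=1-1,\qquad
u_i\cdot u''=u_i\cdot tu''=\epsilon_i-\epsilon_i,\qquad
u_i\cdot v''=u_i\cdot tv''=-\epsilon_i+\epsilon_i .
\]
The other conditions of Lemma \ref{lem:cancel} follow at once from (\ref{eq:anti}) and the orthogonality relations above. That lemma finishes the proof.\qed

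\section{Proof of the main theorem}
\label{sec:proof}

For ``$1\Rightarrow3$'', stack the traces of \S\ref{subsec:trace}. This gives a pin $4$-manifold with first homology $H$, whose boundary consists of $D$ and some $3$-tori. It induces the required glueing datum. The equivalence ``$2\Leftrightarrow3$'' is Lemma \ref{lem:invariance} together with Proposition \ref{prop:bordism}. We turn to ``$3\Rightarrow1$''.

Let $W$ be a manifold over $(H,w)$ bounded by $D$ and some $3$-tori. Taking connected sums, we assume that it is connected. We view it as a cobordism, relative to $\Sigma$, from $M$ to the union of $M'$ and the tori.

\subsubsection*{Removing the tori}
Write a boundary torus as $(-B_1)\cup B_2$. The image of $H_1(B_1)$ in $H$ lies in $\ker w$. So we can embed $B_1$ in $\operatorname{int}M$ with the same map to $H$ and, after twisting its handles, with the same pin structure. Attach $B_1\times[0,1]$ to $W$ along these two copies of $B_1$, compatibly with the orientation if $w=0$. The pin structure extends. So does $f$, where we choose its value on the new loop so as to keep $w\circ f=w_1$. The torus has disappeared, and $(M,\sigma)$ has undergone one Borromean surgery, compatibly with the maps to $H$. We may therefore assume that there are no tori.

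\subsubsection*{Passing to a link}
Decompose $W$ into handles of index $1$, $2$ and $3$ on $M\times[0,1]$. Bring the feet of the $1$-handles into a ball. As $f$ is onto on $H_1(M)$, the paths can be chosen so that the loop through each handle maps to $0\in H$. These loops preserve the orientation, so the union of $M\times[0,1]$ and the $1$-handles is a boundary sum of $M\times[0,1]$ with copies of $\Sp^1\times\mathbf{D}^3$. Surger the core circles, with framings for which the pin structure extends. Each $1$-handle is thereby replaced by a $2$-handle, and $f$ is still defined. Treat the $3$-handles in the same way, starting from $M'$.

Now $M'=M_L$ for a link $L$ with even components. The structures $\sigma$ and $\sigma'$ agree on $M\setminus L$, and $\psi$ is the identity on loops of $M\setminus L$. The components of $L$ and their meridians die in $W$. Since $f$ is injective on $H_1(M)$ and on $H_1(M')$, the components are null-homologous in $M$ and the meridians are null-homologous in $M'$.

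\subsubsection*{Making the matrix unimodular}
Identify $H_2(M,M\setminus L)$ with $\Z^n$ by means of the meridian discs, and let $N\subset\Z^n$ be the image of $H_2(M)$. The meridians generate the subgroup $\Z^n/N$ of $H_1(M\setminus L)$. Choose classes $F_i\in H_2(M,l_i)$ with boundary $l_i$, and let $a_i\in\Z^n$ be their images. Since the meridians die in $M'$, the $a_i$ generate $\Z^n/N$. By changing $F_i$ we can add any element of $N$ to $a_i$.

We want the $a_i$ to form a basis of $\Z^n$. This is automatic if $N=0$, which is the case when $M$ is orientable. Suppose $N\neq0$. Then some $z\in H_2(M)$ defines, by intersection, a non-zero linear form on $H_1(M;\Z^w)$. This form is a multiple of a surjective one, which by Poincar\'e duality is defined by some $\zeta\in H_2(M,\Sigma)$. A non-zero multiple of $\zeta$ comes from $H_2(M)$, so $\partial\zeta\in H_1(\Sigma)$ is torsion. Hence $2\,\partial\zeta=0$, and $2\zeta$ comes from $H_2(M)$.

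Let $\tilde M$ be the orientation cover, with deck transformation $t$. The map $H_1(\tilde M)\to H_1(M;\Z^w)$ is onto, by the coefficient sequence $0\to\Z\to\Lambda\to\Z^w\to0$. Choose $a\in H_1(\tilde M)$ on whose image $\zeta$ takes the value $1$. Add to $L$ an even knot with a lift in the class $(1-t)a$, together with its $0$-framed meridian. This knot is null-homologous in $M$, so all the above properties of $L$ persist. Its intersection number with $2\zeta$ is $4$. For the new link we thus have
\[
\Z^n/N\simeq\Z/g_1\oplus\dots\oplus\Z/g_n,\qquad g_1\mid g_2\mid\dots\mid g_n,\qquad g_1\mid4,
\]
where the standard generators are the images of a basis of $\Z^n$.

Any generating $n$-tuple of this group can be carried to the standard one by $GL_n(\Z)$. Indeed, if $n\ge2$, elementary operations make the last coordinates of its members equal to $0,\dots,0,1$. As $g_n$ kills the group, the first $n-1$ members then generate the first $n-1$ summands, and we use them to make the last member standard. By induction we reach a generator of $\Z/g_1$, which is $\pm1$ because $g_1$ divides $4$. Consequently $(a_i)$ is congruent modulo $N$ to a basis of $\Z^n$, and we choose the $F_i$ so that it is a basis.

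\subsubsection*{Localizing in a handlebody}
Up to a collar, $M$ is obtained from a handlebody $U\subset\operatorname{int}M$ by attaching handles of index $2$ and $3$. Isotope $L$ into $U$. The image of $F_i$ in $H_2(M,U)$ is a combination of cores of $2$-handles. Pushing an arc of $L_i$ across such a core is an isotopy of $L$ in $M$ which ends in $U$. It changes the image of $F_i$ by that core, with the sign we wish, and leaves the other images unchanged. So we can make all these images zero, and then $F_i$ comes from $H_2(U,l_i)$.

The components of $L$ are now null-homologous in $U$, and the matrix $A$ of \S\ref{sec:handlebody} has rows $a_i$. By Proposition \ref{prop:handlebody}, $U_L$ is $Y$-equivalent to $U$. By Lemma \ref{lem:local}, the resulting $Y$-equivalence from $M$ to $M'$ induces $\psi$ and takes $\sigma$ to $\sigma'$. Theorem \ref{th:main} is proved.\qed

\section{Applications}
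\label{sec:applications}

\subsection{Oriented manifolds with boundary}

In the oriented case, $f$ exists if and only if $\psi$ commutes with the maps from $H_1(\Sigma)$. The cokernel of $H_1(M)\oplus H_1(M')\to H_1(D)$ is free, so the image contains $\Tors H_1(D)$. It follows that the classes $u_\chi$ and the form $\phi_\tau$ do not depend on the glueing datum. By (\ref{eq:gauss}), neither does $R(D,\tau)$ modulo $8$.

\begin{proof}[Proof of Theorem \ref{th:CH}]
Borromean surgeries in $M'$ do not change $R(D,\tau)$ modulo $8$ \cite[Corollary 1]{M1}. For both implications we may thus assume that $M'=M$ and $\sigma'=\sigma+y$, with $y|_\Sigma=0$. Then $D=\partial(M\times[0,1])$. Let $r:H_1(D)\to H$ be induced by the projection, let $\tau_0$ be the spin structure of $D$ induced by $\sigma$, and put $\phi_0=\phi_{\tau_0}$. The signature of $M\times[0,1]$ is zero, so $R(D,\tau_0)=0$. This gives ``$1\Rightarrow2$'', as in \cite{CH}.

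For the converse, note that $y$ is dual to a closed surface in $\operatorname{int}M'$. Let $\bar y\in H^1(D;\Z_2)$ be the class dual to that surface, so that $\tau=\tau_0+\bar y$ extends $-\sigma$ and $\sigma'$. Let $a\in H_1(M')=H$ be the Bockstein of the class of the surface; we also regard it in $H_1(D)$. Then $2a=0$, and $\lambda(a,-)=\bar y/2$ on $\Tors H_1(D)$. By (\ref{eq:phi}),
\[
\phi_\tau(u)=\phi_0(u+a)-\phi_0(a).
\]
Both Rochlin invariants vanish modulo $8$, so (\ref{eq:gauss}) gives $\phi_0(a)=0$. Hence $\lambda(a,a)=0$, that is, $y(a)=0$. The formula
\[
\psi(x)=x+y(x)\,a
\]
therefore defines an involution of $H$, and $(\tau,f)$ is a glueing datum for it, where $f(x)=r(x)+\bar y(x)\,a$.

Let $\chi:H\to\Q/\Z$, and write $\chi(a)=\epsilon/2$ with $\epsilon\in\{0,1\}$. Let $u$ be the torsion class with $\lambda(u,-)=\chi\circ r$. Then $\lambda(u,a)=\epsilon/2$. Also $\phi_0(u)=0$, by Lemma \ref{lem:invariance} applied to $M\times[0,1]$. The class corresponding to $\chi\circ f$ is $u+\epsilon a$, so
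\[
\Phi(\chi)=\phi_0\big(u+(\epsilon+1)a\big)=(\epsilon+1)\,\epsilon/2=0\in\Q/\Z .
\]
Theorem \ref{th:main} concludes the proof.
\end{proof}

\begin{corollary}
\label{cor:oriented}
Let $M$ and $M'$ be compact connected oriented $3$-manifolds with boundary $\Sigma$. An isomorphism $\psi:H_1(M)\to H_1(M')$ is induced by a $Y$-equivalence if and only if it commutes with the maps from $H_1(\Sigma)$ and the linking form of $D$ satisfies $\lambda(u_\chi,u_{\chi'})=0$ for all $\chi,\chi':H\to\Q/\Z$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{th:main}, applied with any spin structure of $M$. Conversely, take any spin structure $\tau$ of $D$. Then $\Phi$ is additive and even, and $\Phi(\chi)$ depends only on the restriction of $\chi$ to $\Tors H$. So $\Phi(\chi)=\chi(a)$ for some $a\in H$ with $2a=0$. Regard $a$ in $H_1(D)$, and choose $y\in H^1(D;\Z_2)$ with $y/2=\lambda(a,-)$ on the torsion. By (\ref{eq:phi}), replacing $\tau$ with $\tau+y$ adds $\chi(a)$ to $\Phi(\chi)$, which becomes zero. Apply Theorem \ref{th:main} to the restrictions of $\tau+y$.
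\end{proof}

In \cite{CH}, a \emph{homology isomorphism} is an isomorphism between the integral homology sequences of $(M,\Sigma)$ and $(M',\Sigma)$ which is the identity on $H_*(\Sigma)$ and preserves the intersection pairings and the linking pairing of $\Tors H_1(M)$ with $\Tors H_1(M,\Sigma)$. Theorem 2.2 there states that its existence implies $Y$-equivalence, and Conjecture 3.4 is our Theorem \ref{th:CH} with this hypothesis in place of $Y$-equivalence. The next example contradicts both statements.

\begin{example}
\label{ex:counter}
Let $M$ be the orientable interval bundle over the Klein bottle. Then $\pi_1(M)=\langle a,g\mid gag^{-1}=a^{-1}\rangle$, and the boundary torus has basis $a,g^2$. Let $M'$ be the same manifold, with its boundary reparametrized by the square of the Dehn twist along $a$. We have $2a=0$ in $H_1(M)$, and the image of $H_2(M,\Sigma)$ in $H_1(\Sigma)$ is spanned by $2a$. So the identity maps of $H_*(M)$ and $H_*(M,\Sigma)$ form a homology isomorphism.

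One and the same Dehn filling kills $g^2$ in $M$ and $g^2a^{\pm2}$ in $M'$. The first result is $\RP^3\sharp\RP^3$. The second has the quaternion group of order $8$ as its fundamental group, so all its classes $x$ of degree one modulo $2$ have $x^3=0$. These cubes are the self-linking numbers of the elements of order two. The two linking forms are therefore not isomorphic, and $M$ is not $Y$-equivalent to $M'$.

Now give $M$ and $M'$ the same spin structure, chosen so that the curve $a\subset\Sigma$ with its surface framing is even. The boundary structures agree, because the square of a Dehn twist fixes every spin structure. The group $\Tors H_1(D)$ has order $4$, and $a$ is an element of order two with $\phi_\tau(a)=0$. The sum in (\ref{eq:gauss}) is then $2$, so $R(D,\tau)\equiv0$ modulo $8$.
\end{example}

\subsection{Closed non-orientable manifolds}

A closed connected non-orientable pin manifold $(M,\sigma)$ is a manifold over $(H_1(M),w_1(M))$, so it has invariants $\beta$, $\alpha$ and $q$ of its own. When $\Sigma$ is empty, the characteristic numbers of $D$ are the differences of those of $M'$ and $M$. Theorem \ref{th:main} becomes:

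\begin{corollary}
\label{cor:closed}
Let $(M,\sigma)$ and $(M',\sigma')$ be closed connected non-orientable pin $3$-manifolds. An isomorphism $H_1(M)\to H_1(M')$ is induced by pin Borromean surgeries if and only if it preserves $w_1$ and $\beta$, and also $\alpha$ if $w_1^2=0$, or $q$ if $w_1^2\ne0$.
\end{corollary}

\begin{remark}
The odd part of the linking form plays no role here. For example, if $M$ is non-orientable and $p$ is odd, all the manifolds $M\sharp L(p,k)$ are $Y$-equivalent. On the other hand, $q$ cannot be omitted: by Lemma \ref{lem:variation} it takes different values for the structures $\sigma$ and $\sigma+w_1$ of $\RP^2\times\Sp^1$.
\end{remark}

By Matveev's theorem, closed oriented manifolds with $H_1\simeq\Z^k$ form a single class. Without orientability, this is no longer so.

\begin{corollary}
Closed connected non-orientable $3$-manifolds with $H_1\simeq\Z^k$ form exactly two $Y$-equivalence classes if $k=1$, and exactly three if $k\geq2$. The classes are the same with or without pin structures. They are distinguished by whether $\alpha$ is identically $0$, identically $1$, or not constant.
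\end{corollary}

\begin{proof}
Here $\beta=0$ and $w^2=0$. Step 1 of \S\ref{sec:bordism} uses only the vanishing of $\beta$, so Step 2 and (\ref{eq:XS}) give $\alpha(\tilde w+2x)=\alpha(\tilde w)+\langle wx,s\rangle$ for some $s\in H_2(H;\Z_2)$. Thus $\alpha$ is an affine function of $\tilde w$, and $\alpha(-\tilde w)=\alpha(\tilde w+2w)=\alpha(\tilde w)$.

Write $H=\Z\gamma\oplus H'$ with $w(H')=0$. Normalizing $\tilde w(\gamma)=1$ identifies the set of lifts up to sign with $\operatorname{Hom}(H',\Z_2)$. The automorphisms of $H'$, and those of $H$ which add even multiples of $\gamma$ to the elements of $H'$, induce all affine transformations of this space. So there are at most three possibilities for $(H,w,\alpha)$ up to isomorphism, and at most two if $k=1$. A change of pin structure only translates the variable of $\alpha$. By Corollary \ref{cor:closed}, it remains to realize each possibility.

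The non-orientable $\Sp^2$-bundle over the circle has $\alpha=0$, and $X_0$ has $\alpha=1$. The torus bundle with monodromy $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ has $H_1\simeq\Z^2$. The quadratic form of its fibre takes the same value on the two basis curves, hence the value $1$ on their sum. That sum is dual to the restriction of a class $x$ of the bundle, so $\alpha(\tilde w+2x)\neq\alpha(\tilde w)$. Finally, connected sum with $\Sp^1\times\Sp^2$ increases $k$ and does not change the set of values of $\alpha$.
\end{proof}

\end{document}
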